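\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,dsfont,enumerate}

\newtheorem{theorem2}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Griff}{\operatorname{Griff}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\hom}{\mathrm{hom}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Dalg}{\textup{(D$_{\mathrm{alg}}$)}}

\begin{document}

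\title[Murre's conjectures and splitting criteria]{Murre's conjectures and splitting criteria\\ for motives of abelian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen two theorems of Vial. First, we show that Murre's conjecture (D) for a single abelian variety $A$ over a universal domain implies Beauville's vanishing conjecture for that same variety. Over $\C$, it suffices that the one group $\CH^{\lfloor g/2\rfloor}_{(0)}(A)$, $g=\dim A$, be countable. For the class of motives of abelian type, conjectures (B), (C) and the restriction of (D) to algebraically trivial cycles are equivalent, and (D) implies (B) for the product of an abelian variety with an arbitrary surface. Second, we remove Kimura finite-dimensionality from Vial's splitting criterion: an arbitrary morphism of Chow motives is surjective on algebraically trivial cycles if and only if it is split surjective up to an Artin--Tate summand. There is a parallel result for Albanese kernels and motives of curves, and a version that involves only the Chow groups of low dimension.
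\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $k$ is a perfect field and $\Omega\supseteq k$ is a universal domain, i.e., an algebraically closed field whose transcendence degree over the prime field is infinite. Chow groups have rational coefficients, and \emph{motive} means Chow motive. As in \cite{Vial}, the functor $X\mapsto \h(X)$ is covariant, $\h(\PP^1)=\one\oplus\one(1)$, and $\CH_i(M)=\Hom(\one(i),M)$. Varieties are smooth and projective unless the contrary is stated, and they may be disconnected. Homological equivalence refers to $\ell$-adic cohomology. We call a motive \emph{Artin--Tate}, \emph{of curve type}, or \emph{of abelian type} if it is a direct summand of a finite sum of motives $\h(X)(i)$ in which each $X$ has dimension zero, has dimension at most one, or is a product of curves, respectively. All these motives are finite-dimensional in the sense of Kimura \cite{Kimura}.\medskip

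The two sections of the paper can be read separately. They improve, respectively, Theorem 3 of \cite{Vial} and the main theorem of its third section.\medskip

\noindent\textbf{0.1.} Let $A$ be an abelian variety, and let $\CH^p_{(s)}(A)\subseteq \CH^p(A)$ be the subspace on which each $[m]^*$ acts as $m^{2p-s}$. Beauville \cite{Beauville} conjectured that $\CH^p_{(s)}(A)=0$ for $s<0$, and that $\CH^p_{(0)}(A)$ injects into cohomology. These are Murre's conjectures (B) and (D) for $A$; see \S\ref{S:conj}. They are usually treated as two separate conditions on $A$, as in \cite[\S6]{Fu}. Building on work of K.~Xu and Z.~Xu \cite{XuXu}, Vial \cite[Theorem 3]{Vial} proved that (D) for \emph{all} products of curves over $\Omega$ implies (B) and (C) for all motives of abelian type. Even for one given $A$, his argument goes through the powers of a curve that generates $A$. We show that a weaker hypothesis, on one Chow group of $A$ itself, is enough.

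\begin{theorem2}\label{T:single}
Let $A$ be an abelian variety of dimension $g$ over $\Omega$, and let $m=\lfloor g/2\rfloor$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\CH^m_{(0)}(A)$ contains no nonzero algebraically trivial cycle.
\item $A\times C$ satisfies \textup{(B)} for every curve $C$ over $\Omega$.
\end{enumerate}
If $\Omega$ is uncountable, they are also equivalent to the countability of $\CH^m_{(0)}(A)$. In particular, \textup{(D)} for $A$ implies Beauville's vanishing conjecture for $A$, and \textup{(D)} for $A\times A$ implies all of Murre's conjectures for $A$.
\end{theorem2}

The closest earlier statement is \cite[Corollary 3.7]{XuXu}. It derives (ii) from the analogue of (i) in all codimensions when $g\le4$, which is the range where the vanishing conjecture was already known.

Write \Dalg{} for conjecture (D) restricted to algebraically trivial cycles. With this weaker hypothesis, Vial's implication becomes an equivalence.

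\begin{theorem2}\label{T:class}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item Beauville's vanishing conjecture holds for all abelian varieties over $\Omega$.
\item All products of curves over $\Omega$ satisfy \textup{(C)}.
\item All products of curves over $\Omega$ satisfy \Dalg.
\end{enumerate}
They imply \textup{(B)} and \textup{(C)} for all motives of abelian type over $k$.
\end{theorem2}

Here (c)$\Rightarrow$(a) can also be extracted from \cite{XuXu} and \cite{Vial}; our contribution is the converse implications. If instead one keeps Vial's hypothesis, then the conclusion reaches motives that are not of abelian type and are not known to be finite-dimensional.

\begin{theorem2}\label{T:surface}
Let $A$ be an abelian variety over $\Omega$ such that $A\times C$ satisfies \textup{(D)} for every curve $C$. Then, for every surface $S$, the variety $A\times S$ has a Chow--K\"unneth decomposition that satisfies \textup{(B)}. In particular, this holds for all $A$ and all $S$ if products of curves over $\Omega$ satisfy \textup{(D)}.
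\end{theorem2}

For abelian varieties that come from a finite field we obtain a full converse, and some unconditional cases. Let $\lambda_1,\dots,\lambda_{2g}\in[0,1]$ be the slopes of Frobenius on $H^1(A)$, and set
$$\delta(A):=\sum_{\lambda_i<1/2}(1-2\lambda_i).$$
This integer is $0$ if $A$ is supersingular and $g$ if $A$ is ordinary.

\begin{theorem2}\label{T:finite}
Let $A$ be an abelian variety over $\overline\F_q\subset\Omega$. Then $A_\Omega$ satisfies \textup{(D)} if and only if $A_\Omega\times C$ satisfies \textup{(B)} for every curve $C$ over $\Omega$. Moreover, $A_\Omega$ satisfies \textup{(B)} if $\delta(A)\le3$, it satisfies \textup{(D)} if $\delta(A)\le2$, and it satisfies all of Murre's conjectures if $\delta(A)\le1$.
\end{theorem2}

By \cite{LO}, there are simple abelian varieties over $\overline\F_q$ of every dimension with $\delta(A)=1$. The supersingular case is due to Fakhruddin \cite{Fakhruddin}. Theorem \ref{T:finite} uses the Tate conjecture for abelian varieties over finite fields, which follows from the recent preprint \cite{OpenAI} together with \cite{Milne}. No other result of this paper depends on that preprint.\medskip

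\noindent\textbf{0.2.} For a motive $M$ over $k$, let $\CH_i(M_\Omega)_\alb$ be the subgroup generated by the classes $g_*z$, where $g:\h(W)(i)\to M_\Omega$ is a morphism, $W$ is a connected variety over $\Omega$, and $z$ lies in the Albanese kernel of $W$. This subgroup is contained in $\CH_i(M_\Omega)_\sim$ for each equivalence relation $\sim$ allowed in \cite[Theorem 3.11]{Vial}, such as Abel--Jacobi, algebraic or homological equivalence. That theorem splits $M$ along a morphism $f:N\to M$ that is surjective on $\sim$-trivial cycles, provided that $N$ is finite-dimensional. We show that no assumption on $N$ or $M$ is needed.

\begin{theorem2}\label{T:split}
Let $f:N\to M$ be a morphism of motives over $k$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $f_*\CH_*(N_\Omega)$ contains $\CH_*(M_\Omega)_\alb$ \textup{(}resp.\ $\CH_*(M_\Omega)_\alg$\textup{)}.
\item $M=Q\oplus T$, where the composite $N\to M\to Q$ has a right-inverse and $T$ is of curve type \textup{(}resp.\ Artin--Tate\textup{)}.
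\end{enumerate}
If $f_*:\CH_*(N_\Omega)_\alg\to\CH_*(M_\Omega)_\alg$ is bijective, then $M\cong Q\oplus T$ and $N\cong Q\oplus T'$ with $T$ and $T'$ Artin--Tate.
\end{theorem2}

We deduce this from a statement about the Chow groups below a given dimension. By convention, a variety of negative dimension is empty.

\begin{theorem2}\label{T:trunc}
Let $f:N\to M$ be a morphism of motives over $k$, where $M$ is a direct summand of $\h(X)(n)$, and let $l\ge n$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $f_*\CH_i(N_\Omega)$ contains $\CH_i(M_\Omega)_\alb$ \textup{(}resp.\ $\CH_i(M_\Omega)_\alg$\textup{)} for all $i<l$.
\item $\id_M=f\circ a+c+r$, where $a\in\Hom(M,N)$, the morphism $c$ factors through $\bigoplus_{n\le i<l}\h(C_i)(i)$ with $\dim C_i\le1$ \textup{(}resp.\ $\dim C_i\le0$\textup{)}, and $r$ factors through $\h(Z)(l)$ with $\dim Z\le\dim X+n-l$.
\end{enumerate}
\end{theorem2}

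It follows that Vial's theorem on Griffiths groups and homologically trivial cycles \cite[Theorem 7]{Vial} holds for arbitrary $N$; see Corollary \ref{C:griff}.

Finite-dimensionality is still assumed in the later account \cite[Appendix B]{LNP}. It was known to be unnecessary when $f_*$ is onto the whole Chow groups: see \cite[Theorem 3.18]{Vial}, and Bondarko--Sosnilo \cite{BoS} for truncated versions and for Chow groups of finite rank. The case $N=0$ is essentially the main theorem of \cite{Vial2}. Our proof iterates the argument of Bloch--Srinivas \cite{BS}, in the manner of Paranjape \cite{Paranjape}. Vial splits off a summand at each step, and this is where he needs $N$ to be finite-dimensional. We decompose morphisms instead, and split only once, along the part that factors through curves.

The same method gives the criterion of \cite[Theorem 4]{Vial} over $k$ rather than $\Omega$, and with the largest possible number of correspondences. The proof in loc.\ cit.\ allows finitely many.

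\begin{theorem2}\label{T:crit}
A motive $M$ over $k$ is of abelian type if and only if there is a family of morphisms $f_\lambda:N_\lambda\to M_\Omega$, of cardinality smaller than that of $\Omega$, such that each $N_\lambda$ is of abelian type over $\Omega$ and $\sum_\lambda (f_\lambda)_*\CH_*(N_\lambda)$ contains $\CH_*(M_\Omega)_\alb$.
\end{theorem2}

\noindent\textbf{0.3.} Two natural statements are not proved here. The first is that Beauville's vanishing conjecture implies (D) for all abelian varieties. We obtain \Dalg{} in general, but (D) only for varieties defined over a finite field. The second concerns Theorem \ref{T:trunc}, which exhibits $M$ as a direct summand of $N\oplus\bigoplus_i\h(C_i)(i)\oplus\h(Z)(l)$. One would like $M$ to be a direct sum of summands of these three motives. We prove this when $l\ge \dim X+n-1$, and for every $l$ when \emph{either} $N$ or $M$ is finite-dimensional (Corollary \ref{C:dec}). Remark \ref{R:hard} explains what the general case would imply.

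\section{Murre's conjectures for a single abelian variety\\ Proof of Theorems \ref{T:single}, \ref{T:class}, \ref{T:surface} and \ref{T:finite}}

\subsection{The conjectures}\label{S:conj}
In this section we index cycles by codimension. We put $\h^*(X):=\h(X)^\vee$ and $\CH^p(V):=\CH_{-p}(V)$. Thus $\CH^p(\h^*(X))=\CH^p(X)$ and $\CH^p(V(-1))=\CH^{p-1}(V)$. Murre's conjectures \cite{Murre} for a motive $M$, in the form of \cite[Conjecture 2.1]{Vial}, are as follows.
\begin{itemize}
\item[(A)] $M$ has a Chow--K\"unneth decomposition $M=\bigoplus_nM^n$, where $M^n$ has cohomology in degree $n$ only.
\item[(B)] $\CH^p(M^n)=0$ for $n>2p$.
\item[(C)] The filtration $F^\nu\CH^p(M)=\bigoplus_{n\le 2p-\nu}\CH^p(M^n)$ is the same for all Chow--K\"unneth decompositions.
\item[(D)] $\CH^p(M^{2p})_\hom=0$ for all $p$.
\end{itemize}
Condition \Dalg{} says that $\CH^p(M^{2p})_\alg=0$ for all $p$. For a variety $X$, these conditions refer to $\h^*(X)$. We use the following known facts.\smallskip

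(F1) A motive $M$ of abelian type satisfies (A), and $M^n$ is unique up to isomorphism. If $N$ is a direct summand of $M$, then $N^n$ is isomorphic to a direct summand of $M^n$. Hence (B), (D) and \Dalg{} do not depend on the decomposition and pass to direct summands. If $M$ and $M\otimes M^\vee$ satisfy (B), then $M$ satisfies (C). See \cite[Propositions 2.7 and 2.8]{Vial} and their proofs.\smallskip

(F2) For an abelian variety $A$ of dimension $g$, one has $\CH^p_{(s)}(A)=\CH^p(\h^{2p-s}(A))$ and $\h^n(A)\cong S^n\h^1(A)$. If $\theta$ is a symmetric ample class and $n\le g$, then multiplication by $\theta^{g-n}$ is an isomorphism $\h^n(A)\to\h^{2g-n}(A)(g-n)$. See \cite{DM,Ku1,Ku2}.\smallskip

(F3) Extension of the base field is injective on Chow groups. If $K/\Omega$ is finitely generated, then there is an isomorphism $\overline K\cong\Omega$ that is the identity on any prescribed finitely generated subfield of $\Omega$. For a motive $V$ over $\Omega$, it follows that $\CH^p(V_{\overline K})\cong\CH^p(V)$, compatibly with algebraic and homological equivalence. See \cite[Lemma 1.2 and the proof of Proposition 2.5]{Vial}.

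\subsection{The generic point of a curve}
For a connected curve $C$ with a base point $c_0$, we write $\h^*(C)=\one\oplus\h^1(C)\oplus\one(-1)$. Part (1) of the next lemma isolates the argument of \cite[Theorem 3.3]{XuXu}.

\begin{lemma}\label{L:curve}
Let $V$ be a motive over $\Omega$ and let $p$ be an integer.
\begin{enumerate}[\rm(1)]
\item If $\CH^{p-1}(V)=0$ and $\CH^p(V)_\alg=0$, then $\CH^p(V\otimes\h^1(C))=0$ for every connected curve $C$.
\item If $\CH^p(V\otimes\h^1(C))=0$ for every connected curve $C$, then $\CH^p(V)_\alg=0$.
\item If $\Omega$ is uncountable, then $\CH^p(V)_\alg=0$ if and only if $\CH^p(V)$ is countable.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma\in\CH^p(V\otimes\h^*(C))$ and a point $x$ of $C$, let $\gamma(x)$ be the restriction of $\gamma$ to $x$.

(1) Let $\eta$ be the generic point of $C$ and let $K=\Omega(C)$. Write $V$ as a direct summand of a twist of $\h^*(X)$. The localization sequence for $X\times C\to C$ commutes with the projector that defines $V$, so it gives an exact sequence
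$$\bigoplus_{x\in C(\Omega)}\CH^{p-1}(V)\longrightarrow\CH^p(V\otimes\h^*(C))\longrightarrow\CH^p(V_K).$$
Since $\CH^{p-1}(V)=0$, the map $\gamma\mapsto\gamma(\eta)$ is injective. If $\gamma\in\CH^p(V\otimes\h^1(C))$, then $\gamma(c_0)=0$, so $\gamma(\eta)=\gamma(\eta)-\gamma(c_0)$ is algebraically trivial over $\overline K$. By (F3) and the hypothesis, $\gamma(\eta)=0$.

(2) The group $\CH^p(V)_\alg$ is generated by the classes $\gamma(x)-\gamma(y)$, where $x$ and $y$ are points of a connected curve $C$. Such a class depends only on the component of $\gamma$ in $\CH^p(V\otimes\h^1(C))$.

(3) The motive $V$ is defined over a countable algebraically closed subfield $k_0$. By spreading out and specializing, every cycle over $\Omega$ is algebraically equivalent to a cycle defined over $k_0$. Therefore $\CH^p(V)/\CH^p(V)_\alg$ is countable, and this gives one implication. Conversely, suppose that $\CH^p(V)$ is countable, and consider $C,\gamma,x,y$ as in (2). Enlarge $k_0$, keeping it countable and algebraically closed, so that these data and all elements of $\CH^p(V)$ are defined over $k_0$. The field $k_0(C)$ embeds in $\Omega$ over $k_0$. Hence the restriction of $\gamma$ to the generic point of $C_{k_0}$ comes from a class $z$ over $k_0$. Specializing at $x$ and at $y$ gives $\gamma(x)=z=\gamma(y)$.
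\end{proof}

The key point is that, for an abelian variety, Lemma \ref{L:curve}(1) can be fed back into the motive of the variety itself.

\begin{proposition}\label{P:induction}
Let $A$ be an abelian variety over $\Omega$ and let $p_0$ be an integer. If $\CH^p(\h^{2p}(A))_\alg=0$ for all $p\le p_0$, then $\CH^p(\h^n(A))=0$ for all $p\le p_0$ and all $n>2p$.
\end{proposition}

\begin{proof}
Choose a connected curve $C$ whose Jacobian surjects onto $A$, so that $\h^1(A)$ is a direct summand of $\h^1(C)$. For $n\ge1$, the motive $S^n\h^1(A)$ is a direct summand of $S^{n-1}\h^1(A)\otimes\h^1(A)$. By (F2), it follows that
\begin{equation}\label{E:summand}
\h^n(A)\ \text{ is a direct summand of }\ \h^{n-1}(A)\otimes\h^1(C).
\end{equation}

We argue by induction on $n$, for all $p\le p_0$ at once. If $n=0$, then $p<0$ and there is nothing to prove. Let $n\ge1$ and $2p<n$, and put $V=\h^{n-1}(A)$. Since $n-1>2(p-1)$, the induction hypothesis gives $\CH^{p-1}(V)=0$. We also have $\CH^p(V)_\alg=0$: this is the assumption if $n-1=2p$, and it follows from the induction hypothesis if $n-1>2p$. Lemma \ref{L:curve}(1) and \eqref{E:summand} now give $\CH^p(\h^n(A))=0$.
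\end{proof}

\subsection{Proof of Theorems \ref{T:single} and \ref{T:class}}

\begin{proof}[Proof of Theorem \ref{T:single}]
Assume (i), and let $0\le p\le m$. By (F2), the map $\theta^{g-2p}:\CH^p_{(0)}(A)\to\CH^{g-p}_{(0)}(A)$ comes from an isomorphism of motives, so it is bijective on algebraically trivial cycles. It factors through $\theta^{m-p}:\CH^p_{(0)}(A)\to\CH^m_{(0)}(A)$, because $p\le m\le g-p$. Hence it is also zero on algebraically trivial cycles. Thus $A$ satisfies \Dalg, and by Proposition \ref{P:induction} it satisfies (B).

To prove (ii) we may assume that $C$ is connected, and it remains to show that $\CH^p(\h^n(A)\otimes\h^1(C))=0$ for $n\ge2p$. In that range, (B) and \Dalg{} for $A$ give $\CH^{p-1}(\h^n(A))=0$ and $\CH^p(\h^n(A))_\alg=0$. So Lemma \ref{L:curve}(1) applies.

The implication (ii)$\Rightarrow$(i) and the statement on countability are Lemma \ref{L:curve}(2) and (3) for $V=\h^{2m}(A)$. Finally, if $A\times A$ satisfies (D), then it satisfies (B) by what we have proved. By (F1), $A$ then satisfies (B), (C) and (D).
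\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}]
A motive of abelian type over $\Omega$ is a direct summand of a sum of twisted motives of abelian varieties. By (F1) and (F3), statement (a) therefore implies (B), and hence (C), for all motives of abelian type over $k$ or over $\Omega$. This proves (a)$\Rightarrow$(b) and the last assertion. The implication (c)$\Rightarrow$(a) follows from (F1) and Theorem \ref{T:single}.

For (b)$\Rightarrow$(c), suppose that $\CH^p(V)_\alg\ne0$, where $V=\h^{2p}(X)$ and $X$ is a product of curves. Then $p\ge1$. By duality,
$$\CH^p(V\otimes\h^1(C))=\Hom(\h^1(C)(1-p),V).$$
So the proof of Lemma \ref{L:curve}(2) provides a curve $C$, a morphism $\gamma:\h^1(C)(1-p)\to V$ and a class $z\in\CH^p(\h^1(C)(1-p))$ with $\gamma_*z\ne0$.

Let $Y=X\times C\times(\PP^1)^{p-1}$, and let $\pi^n$ be its product Chow--K\"unneth projectors. Then $\h^1(C)(1-p)$ is a direct summand of $\h^{2p-1}(Y)$, and $V$ is a direct summand of $\h^{2p}(Y)$. Extend $\gamma$ by zero to an endomorphism $u=\pi^{2p}\circ u\circ\pi^{2p-1}$ of $\h^*(Y)$. It is homologically trivial and $u\circ u=0$. Consequently the projectors $(1+u)\circ\pi^n\circ(1-u)$ define another Chow--K\"unneth decomposition, whose filtration is $(1+u)_*F^\bullet$. Now $z$ belongs to $F^1\CH^p(Y)$, whereas $(1+u)_*z=z+\gamma_*z$ does not. Hence the product of curves $Y$ does not satisfy (C).
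\end{proof}

\subsection{Products with a surface}
Let $S$ be a connected surface over $\Omega$. By \cite[\S7.2]{KMP}, there is a Chow--K\"unneth decomposition of $S$ with a refinement $\h^*(S)=T\oplus\tr^2(S)$. Here $T$ is a sum of twists of $\one$ and of direct summands of motives $\h^1(C)$, the motive $\tr^2(S)$ has cohomology in degree $2$ only, and
\begin{equation}\label{E:t2}
\CH^0(\tr^2(S))=\CH^1(\tr^2(S))=0.
\end{equation}
Tensor products are given their product decompositions.

\begin{proposition}\label{P:surface}
Let $M$ be a motive over $\Omega$ with a Chow--K\"unneth decomposition. If $M\otimes\h^*(C)$ satisfies \textup{(B)} and \textup{(D)} for every curve $C$, then $M\otimes\h^*(S)$ satisfies \textup{(B)} for every surface $S$.
\end{proposition}

\begin{proof}
We may assume that $S$ is connected. The hypothesis takes care of $M\otimes T$. Let $V=M^n$ and let $\alpha\in\CH^p(V\otimes\tr^2(S))$, where $n+2>2p$. We have to show that $\alpha=0$. Note that $\alpha$ is homologically trivial, because $V\otimes\tr^2(S)$ has no cohomology in degree $2p$.

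Let $\sigma:S'\to S$ be the blow-up of the base points of a Lefschetz pencil, and let $\pi:S'\to\PP^1$ be the resulting fibration. Its generic fibre $C$ is a smooth geometrically connected curve over $K=\Omega(\PP^1)$ with a rational point. By (F3), the hypothesis also holds for $M_{\overline K}$ and curves over $\overline K$. Consider the restriction of $\sigma^*\alpha$ to $C$. It is a homologically trivial element of
$$\CH^p(V_K\otimes\h^*(C))=\CH^p(V_K)\oplus\CH^p(V_K\otimes\h^1(C))\oplus\CH^{p-1}(V_K).$$
Its third component vanishes by (B), since $n>2(p-1)$. Its second component vanishes by (B) if $n+1>2p$, and by (D) if $n+1=2p$. Extend its first component to a class $\beta\in\CH^p(V\otimes\h^*(\PP^1))$.

The class $\sigma^*\alpha-\pi^*\beta$ vanishes on the generic fibre. By localization, it is a sum of push-forwards of elements of groups $\CH^{p-1}(V\otimes\h^*(C_j))$, where the $C_j$ are the normalizations of components of closed fibres. These groups are zero by (B), again because $n>2(p-1)$. Therefore $\sigma^*\alpha=\pi^*\beta$.

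Let $\tau:\h^*(S')\to\tr^2(S)$ be $\sigma_*$ followed by the projection. Then $\alpha=(\id_V\otimes(\tau\circ\pi^*))_*\beta$. But $\tau\circ\pi^*$ is a morphism $\one\oplus\one(-1)\to\tr^2(S)$, so it is zero by \eqref{E:t2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:surface}]
The hypothesis implies (D) for $A$. By Theorem \ref{T:single}, $A\times C$ satisfies (B) for every curve $C$. We may thus apply Proposition \ref{P:surface} to $M=\h^*(A)$. The last assertion follows from (F1).
\end{proof}

\subsection{Abelian varieties defined over a finite field}
The Hodge conjecture for complex CM abelian varieties \cite{OpenAI} implies the Tate conjecture for all abelian varieties over finite fields \cite{Milne}. By Kahn's theorem \cite{Kahn}, rational and numerical equivalence then agree on these varieties. Together, these results give the following statement.\smallskip

(T) If $P$ and $P'$ are direct summands of twisted motives of abelian varieties over $\F_q$, then $\Hom(P,P')\otimes\Q_\ell$ maps bijectively onto the space of Frobenius-equivariant maps between their $\ell$-adic realizations.\smallskip

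The next lemma is the passage from the Tate conjecture to its generalized form by means of Honda's theorem, as in Milne--Ramachandran \cite{MR}.

\begin{lemma}\label{L:slopes}
Let $A$ be an abelian variety over $\F_q$. Let $n=w+2c$, where $w$ and $c$ are integers with $w\ge\max(\delta(A),1)$. Then there is an abelian variety $B$ over $\F_q$ such that $\h^n(A)$ is a direct summand of a finite sum of copies of $\h^w(B)(-c)$.
\end{lemma}

\begin{proof}
Let $\xi$ be an eigenvalue of Frobenius on $H^n(A)$. For each valuation $v$ with $v(q)=1$, the number $v(\xi)$ is a sum of $n$ of the slopes $\lambda_i$. So $v(\xi)\ge(n-\delta(A))/2\ge c$. Hence $\xi/q^c$ is an algebraic integer, all of whose conjugates have absolute value $q^{w/2}$. A $w$-th root of $\xi/q^c$ is therefore a Weil $q$-number. By Honda--Tate theory \cite{Honda}, it is an eigenvalue of Frobenius on $H^1(B_\xi)$ for some abelian variety $B_\xi$ over $\F_q$.

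Put $B=\prod_\xi B_\xi^{\,w}$, $P=\h^n(A)$ and $P'=\h^w(B)(-c)$. Frobenius acts semisimply on the realizations of $P$ and $P'$, and each eigenvalue on the former occurs on the latter. By (T), the image of the composition map
$$\Hom(P',P)\otimes\Hom(P,P')\longrightarrow\End(P)$$
contains $\id_P$ after tensoring with $\Q_\ell$. So it contains $\id_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
A homologically trivial cycle on $A_\Omega$ is algebraically equivalent to a cycle defined over $\overline\F_q$, and the latter is zero by (T). Thus (D) and \Dalg{} are equivalent for $A_\Omega$, and the first assertion follows from Theorem \ref{T:single} and its proof.

For the other assertions, enlarge $q$ so that $A$ is defined over $\F_q$. By Lemma \ref{L:slopes}, $\CH^p(\h^n(A_\Omega))$ is a direct summand of a sum of copies of $\CH^{p-c}(\h^w(B_\Omega))$. If $\delta(A)\le3$, we may take $w\in\{3,4\}$. Then $n>2p$ gives $2(p-c)<w\le4$, so that $p-c\le1$. If $\delta(A)\le2$ and $n=2p$, we may take $w=2$, so that $p-c=1$. Since (B) and (D) hold in codimension at most one, we obtain (B) in the first case and (D) in the second. Finally, if $\delta(A)\le1$, then $\delta(A\times A)\le2$, and (C) follows from (F1).
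\end{proof}

\section{Chow groups and splittings of motives\\ Proof of Theorems \ref{T:split}, \ref{T:trunc} and \ref{T:crit}}

We return to indexing cycles by dimension. Morphisms of motives preserve the subgroups $\CH_*(-)_\alb$. If $T$ is of curve type, then $\CH_*(T_\Omega)_\alb=0$, by functoriality of the Albanese map and Abel's theorem. If $T$ is Artin--Tate, then it carries no nonzero numerically trivial cycle over any field.

\subsection{Two lemmas}
The first lemma is the standard ingredient of the method of Bloch and Srinivas; compare \cite[Lemmas 3.1 and 3.4, Proposition 3.5]{Vial}.

\begin{lemma}\label{L:generic}
Let $W$ be a connected variety over $k$, with generic point $\eta$ and function field $K$. Let $P$ be a motive over $k$.
\begin{enumerate}[\rm(1)]
\item The map $\Hom(\h(W)(j),P)\to\CH_j(P_K)$, $g\mapsto g_*\eta$, is surjective. Each element of its kernel factors through $\h(W')(j+1)$ for some variety $W'$ with $\dim W'\le\dim W-1$.
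\item Let $u:P\to M$ be a morphism and let $K\subseteq\Omega$ be a $k$-embedding. If an element of $\CH_j(M_K)$ lies in $u_*\CH_j(P_\Omega)$, then it lies in $u_*\CH_j(P_K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat $P=\h(Y)$. With $w=\dim W$, the map is then the restriction $\CH_{w+j}(W\times Y)\to\CH_j(Y_K)$. It is surjective, and an element $g$ of its kernel is supported on $D\times Y$ for some divisor $D$. By \cite{dJ}, there is a surjective generically finite morphism $W'\to D$ with $W'$ smooth and projective. Then $g$ is the push-forward of an element
$$g'\in\CH_{w+j}(W'\times Y)=\Hom(\h(W')(j+1),\h(Y)).$$
This says that $g$ is the composite of the pull-back $\h(W)(j)\to\h(W')(j+1)$ with $g'$.

(2) Let $x\in\CH_j(M_K)$ and suppose that $x_\Omega=u_*y$. The cycle $y$ and this equality spread out over a smooth quasi-projective $\overline K$-variety. Specializing at a closed point, we find $x_L=u_*y'$ for some finite extension $L/K$ and some $y'\in\CH_j(P_L)$. Now push forward to $K$ and divide by $[L:K]$.
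\end{proof}

The second lemma is a form of Fitting's lemma. Call an endomorphism \emph{algebraic} if it is annihilated by a nonzero polynomial with rational coefficients. If $P$ is finite-dimensional, then each element of $\End(P)$ is algebraic. Indeed, $\End(P)$ has finite rank modulo numerical equivalence, and numerically trivial endomorphisms of $P$ are nilpotent \cite[Proposition 7.5]{Kimura}. Moreover, if $\phi(v\circ u)=0$, then $u\circ v$ is annihilated by $t\phi(t)$. So an endomorphism that merely \emph{factors through} a finite-dimensional motive is algebraic.

\begin{lemma}\label{L:fitting}
Let $c\in\End(M)$ be an algebraic endomorphism that factors through a motive $P$. Then $M$ has a $c$-stable decomposition $M'\oplus M''$ such that $1-c$ is invertible on $M'$ and $M''$ is isomorphic to a direct summand of $P$.
\end{lemma}

\begin{proof}
Let $t^m\psi(t)$ annihilate $c$, where $m\ge1$ and $\psi(0)\ne0$. Choose $\varepsilon\in\Q[t]$ with $\varepsilon\equiv0$ modulo $t^m$ and $\varepsilon\equiv1$ modulo $\psi$. Then $\varepsilon(c)$ is an idempotent. Let $M'$ be its kernel and $M''$ its image. The endomorphism $c$ is nilpotent on $M'$. Since $t$ divides $\varepsilon$, the idempotent $\varepsilon(c)$ factors through $P$, so $M''$ is isomorphic to a direct summand of $P$.
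\end{proof}

\subsection{Decomposing morphisms}

\begin{proposition}\label{P:key}
Assume that $\Omega$ has infinite transcendence degree over $k$. Let $f_\lambda:N_\lambda\to M$ be a family of morphisms over $k$ such that $\sum_\lambda(f_\lambda)_*\CH_i((N_\lambda)_\Omega)$ contains $\CH_i(M_\Omega)_\alb$ \textup{(}resp.\ $\CH_i(M_\Omega)_\alg$\textup{)} for all $i<l$. Then every morphism $g:\h(W)(j)\to M$ with $j\le l$ is a finite sum
$$g=\sum_\lambda f_\lambda\circ a_\lambda+c+r,$$
where $c$ factors through $\bigoplus_{j\le i<l}\h(C_i)(i)$ with $\dim C_i\le1$ \textup{(}resp.\ $\dim C_i\le0$\textup{)}, and $r$ factors through $\h(Z)(l)$ with $\dim Z\le\dim W+j-l$.
\end{proposition}

\begin{proof}
We use descending induction on $j$. If $j=l$, take $r=g$. Let $j<l$. We may assume that $W$ is nonempty and connected. Embed $K=k(W)$ in $\Omega$ over $k$, so that the generic point $\eta$ becomes a closed point of $W_\Omega$.

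There is a morphism $\iota:C\to W$ over $k$, with $\dim C\le1$, such that $\CH_0(C_\Omega)$ surjects onto $\CH_0(W_\Omega)/\CH_0(W_\Omega)_\alb$. Indeed, if $\dim W=0$, take $C=W$. Otherwise, choose a smooth complete intersection curve in each component of $W_{\overline k}$. The Jacobian of such a curve surjects onto the Albanese variety of its component. The union of these curves is defined over a finite extension of $k$, and we regard it as a variety over $k$. In the case of algebraic equivalence, take for $C$ a closed point of $W$; then $\CH_0(C_\Omega)$ surjects onto $\CH_0(W_\Omega)/\CH_0(W_\Omega)_\alg$.

Thus there is $y\in\CH_0(C_\Omega)$ such that $g_*(\eta-\iota_*y)$ belongs to $\CH_j(M_\Omega)_\alb$ (resp.\ to $\CH_j(M_\Omega)_\alg$). By hypothesis, this class lies in the sum of the images of finitely many of the $(f_\lambda)_*$, say for $\lambda\in I$. Put
$$P=\bigoplus_{\lambda\in I}N_\lambda\oplus\h(C)(j),\qquad u=\big((f_\lambda)_{\lambda\in I},\,g\circ\iota_*\big):P\to M.$$
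Then $g_*\eta\in u_*\CH_j(P_\Omega)$, so $g_*\eta\in u_*\CH_j(P_K)$ by Lemma \ref{L:generic}(2). By Lemma \ref{L:generic}(1), there is a morphism $a:\h(W)(j)\to P$ with $(g-u\circ a)_*\eta=0$, and
$$g=u\circ a+g'\circ b$$
for some $b:\h(W)(j)\to\h(W')(j+1)$ and $g':\h(W')(j+1)\to M$, where $\dim W'\le\dim W-1$. Since $\dim W'+(j+1)\le\dim W+j$, the induction hypothesis applied to $g'$ finishes the proof.
\end{proof}

\subsection{Proof of the splitting theorems}

\begin{proof}[Proof of Theorem \ref{T:trunc}]
Assume (i). We may replace $k$ by the perfect closure of a finitely generated subfield over which all the data are defined. Then Proposition \ref{P:key} applies to the projection $g:\h(X)(n)\to M$. Composing with the inclusion $M\to\h(X)(n)$ gives (ii).

Conversely, assume (ii). Let $i<l$ and let $z$ belong to $\CH_i(M_\Omega)_\alb$ (resp.\ to $\CH_i(M_\Omega)_\alg$). Then $r_*z=0$ because $\CH_{i-l}(Z_\Omega)=0$, and $c_*z=0$ by the remarks at the beginning of this section. Hence $z=f_*a_*z$.
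\end{proof}

\begin{proof}[Proof of Theorem \ref{T:split}]
Assume (i), and apply Theorem \ref{T:trunc} with $l>\dim X+n$. Then $Z$ is empty, so $f\circ a=1-c$, where $c$ factors through a motive of curve type (resp.\ an Artin--Tate motive). In particular $c$ is algebraic. Lemma \ref{L:fitting} gives $M=Q\oplus T$, where $T$ is of the required type and $f\circ a$ restricts to an automorphism of $Q$. Hence $N\to M\to Q$ has a right-inverse.

Assume (ii), and let $s:Q\to N$ be a right-inverse. A class $z$ in $\CH_*(M_\Omega)_\alb$ lies in $\CH_*(Q_\Omega)_\alb$, and $f_*s_*z-z$ lies in $\CH_*(T_\Omega)_\alb=0$. The same argument works for algebraic equivalence. This proves (i).

Finally, suppose that $f_*$ is bijective on algebraically trivial cycles. Then $M=Q\oplus T$ with $T$ Artin--Tate, and $N\cong Q\oplus T'$, where $T'$ is the kernel of $N\to Q$. The morphism $f$ maps $T'$ to $T$, so $f_*$ kills $\CH_*(T'_\Omega)_\alg$. Therefore this group is zero. The implication (i)$\Rightarrow$(ii), applied to $0\to T'$, shows that $T'$ is Artin--Tate.
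\end{proof}

\subsection{Consequences of Theorem \ref{T:trunc}}
We write $\Griff_i=\CH_i(-)_\hom/\CH_i(-)_\alg$.

\begin{corollary}\label{C:griff}
Let $f:N\to M$ be a morphism of motives over $k$, and let $K/k$ be a field extension.
\begin{enumerate}[\rm(1)]
\item If $f_*\CH_i(N_\Omega)\supseteq\CH_i(M_\Omega)_\alb$ for all $i<l$, then $f_*:\Griff_i(N_K)\to\Griff_i(M_K)$ is surjective for all $i\le l$.
\item If $f_*\CH_i(N_\Omega)\supseteq\CH_i(M_\Omega)_\alg$ for all $i<l$, then $f_*:\CH_i(N_K)_\sim\to\CH_i(M_K)_\sim$ is surjective for all $i<l$ and for every adequate relation $\sim$ at least as fine as numerical equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
After multiplying $X$ by a projective space, we may assume that $M$ is a direct summand of $\h(X)(n)$ with $n\le l$. By Theorem \ref{T:trunc}, each $z\in\CH_i(M_K)$ satisfies $z=f_*a_*z+c_*z+r_*z$. In case (1), let $z$ be homologically trivial. Then $c_*z$ and $r_*z$ are algebraically trivial, because homological and algebraic equivalence agree on curves and on zero-cycles. In case (2), let $z\sim0$. Then $c_*z=r_*z=0$ and $a_*z\sim0$.
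\end{proof}

Poincar\'e duality halves the range of Chow groups that one has to control, as it does in \cite[Theorem 3.11]{Vial}.

\begin{corollary}\label{C:dual}
Let $X$ be a connected variety of dimension $d$ over $k$ and let $0\le l\le d$. Let $f:N\to\h(X)$ satisfy $f_*\CH_i(N_\Omega)\supseteq\CH_i(X_\Omega)_\alb$ for all $i<l$. Then $\h(X)$ is a direct summand of $N\oplus N^\vee(d)\oplus T\oplus\h(Z)(l)$, where $T$ is of curve type and $\dim Z\le d-2l$. If $l=\lfloor d/2\rfloor$, the last term can be omitted.
\end{corollary}

\begin{proof}
As before, we may assume that $\Omega$ has infinite transcendence degree over $k$. Write $\id=f\circ a+c+r$, where $r$ factors through $\h(Z_1)(l)$. Multiplying the components of $Z_1$ by projective spaces, we arrange that $Z_1$ has pure dimension $d-l$. Now transpose this identity. The three terms then factor through $N^\vee(d)$, through a motive of curve type, and through $\h(Z_1)^\vee(d-l)=\h(Z_1)$, respectively. It remains to apply Proposition \ref{P:key} to the morphism $\h(Z_1)\to\h(X)$ that occurs in the third term. If $l=\lfloor d/2\rfloor$, then $\dim Z\le1$, and $\h(Z)(l)$ is of curve type.
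\end{proof}

\begin{corollary}\label{C:dec}
Assume the equivalent conditions of Theorem \ref{T:trunc}. Suppose that $N$ is finite-dimensional, or that $M$ is finite-dimensional, or that $l\ge\dim X+n-1$. Then $M\cong Q\oplus T\oplus R(l)$, where $N\to M\to Q$ has a right-inverse, $T$ is a direct summand of $\bigoplus_i\h(C_i)(i)$, and $R$ is a direct summand of $\h(Z)$.
\end{corollary}

\begin{proof}
Lemma \ref{L:fitting}, applied to $c$, gives $M=M_1\oplus T$. Let $\pi:M\to M_1$ be the projection, and let $s:M_1\to M$ be the inverse of $(1-c)|_{M_1}$ followed by the inclusion. Then
$$\id_{M_1}=(\pi\circ f)\circ(a\circ s)+r_1,\qquad r_1=\pi\circ r\circ s.$$
In each of the three cases, either $r_1$ or $1-r_1$ factors through a finite-dimensional motive. So $r_1$ is algebraic, and we conclude by applying Lemma \ref{L:fitting} to $r_1$, with $P=\h(Z)(l)$.
\end{proof}

\begin{remark}\label{R:hard}
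Suppose that Corollary \ref{C:dec} were true with none of its three assumptions. Let $X$ be a complex threefold that satisfies the Lefschetz standard conjecture, and let $M$ be a direct summand of $\h(X)$. The K\"unneth projector onto $H_4(M)$ is the class of an endomorphism $u$ that factors through $\h(S)(1)$, where $S$ is a hyperplane section. Then $f=\id_M-u$ acts as the identity on $\CH_0$. We would get $M\cong Q\oplus T\oplus R(1)$, with $H_4(Q)=0$ and $R$ a summand of the motive of a surface. Start from the complement of the Picard, Albanese and trivial parts of $\h(X)$, and repeat the argument for $Q^\vee(3)$. Since summands of motives of surfaces have Chow--K\"unneth decompositions \cite[Theorem 3.5]{Vial3}, so would $X$. As far as we know, this is an open problem.
\end{remark}

\subsection{Application to motives of abelian type}

\begin{proof}[Proof of Theorem \ref{T:crit}]
If $M$ is of abelian type, take the identity of $M_\Omega$. Conversely, suppose that a family $(f_\lambda)$ is given. The cardinality of $\Omega$ equals its transcendence degree. So $M_\Omega$ and all the $f_\lambda$ are defined over an algebraically closed subfield over which $\Omega$ has infinite transcendence degree. Apply Proposition \ref{P:key} over that subfield, to a projection $\h(X)(n)\to M$ and with $l>\dim X+n$. It shows that $M_\Omega$ is a direct summand of the sum of finitely many $N_\lambda$ and a motive of curve type. Thus $M_\Omega$ is of abelian type.

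By \cite[Theorem 1]{Vial}, this property descends from $\Omega$ to $\overline k$. Hence, for some finite extension $L/k$, the motive $M_L$ is a direct summand of a sum of twists of motives $\h(C_1\times_L\dots\times_LC_r)$. Regard these varieties as varieties over $k$. Since $L/k$ is separable, $C_1\times_L\dots\times_LC_r$ is open and closed in $C_1\times_k\dots\times_kC_r$. Therefore $M\otimes\h(\operatorname{Spec}L)$ is of abelian type over $k$, and so is its direct summand $M$.
\end{proof}

\begin{remark}
Families of the same cardinality as $\Omega$ cannot be allowed in Theorem \ref{T:crit}. Every element of $\CH_i(M_\Omega)$ is a morphism $\one(i)\to M_\Omega$, so every motive would then satisfy the criterion. But there are complex surfaces whose motive is not of abelian type \cite[\S7]{Deligne}.
\end{remark}

\end{document}
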